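\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\add}{add}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KH}{\mathit{KH}}
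\newcommand{\git}{/\!\!/}

\title{The $K$-theory of good quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a good quotient of a smooth variety $Y$ by a reductive group
$G$ in characteristic zero. We express the homotopy $K$-theory spectrum
of $X$ as a finite limit of equivariant $K$-theory spectra of fixed loci
in $Y$. We also identify the operational $K$-theory of $X$ with an
explicit subring of $K_0^G(Y)$, which extends Kempf's descent lemma to
virtual bundles. Both results hold over $\ZZ$ and for arbitrary
stabilizers.
\end{abstract}

\maketitle

\section{Introduction}

Quotients of smooth varieties by reductive groups include all toric
varieties and many of the moduli spaces of geometric invariant theory.
They are usually singular, and their contravariant invariants are known
only in special cases. Fulton and Sturmfels \cite{FuSt:97} computed the
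Chow cohomology of complete toric varieties. Anderson and Payne
\cite{AnPa:15} introduced operational $K$-theory and computed it for
complete linear varieties. Weibel's homotopy $K$-theory $\KH$ has been
studied for toric varieties in \cite{CHWW:09}, and the $K$-theory of
isolated quotient singularities in \cite{Tab:16,PaSh:21}.

The equivariant invariants of a smooth variety $Y$ are much more
accessible than the invariants of its quotient $X=Y\git G$. Edidin and
Satriano \cite{EdSa:17} proposed to find the second inside the first.
For properly stable quotients they proved that $A^*_{\op}(X)_\QQ$ injects
into $A^*_G(Y)_\QQ$, and they raised the problem of describing the image.
Edidin and Richey \cite{EdRi:19} used this to show that the Chow
cohomology of an affine toric variety is $\ZZ$. They also proved that
$\op K^0(X)_\QQ$ injects into $K_0^G(Y)_\QQ$ when the quotient is
properly stable with trivial generic stabilizer, and deduced that
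$\op K^0(X)=\ZZ$ in the affine toric case.

In this paper we carry out that program for $K$-theory, with integer
coefficients, in all degrees, and with no hypothesis on the stabilizers.
Our first main result, Theorem \ref{thm.KH}, is an equivalence of spectra
\[
\KH(X)\;\simeq\;\Tot\Big([n]\mapsto
\prod_{c=(H_0\subsetneq\dots\subsetneq H_n)}K^{N(c)/H_0}(Y^{H_n})\Big).
\]
Here $c$ runs over the finitely many conjugacy classes of chains of
stabilizers of closed orbits, and $N(c)$ is the normalizer of the chain.
Each term is the equivariant $K$-theory of a smooth subvariety of $Y$.
Thus the fixed loci are a canonical substitute for a hyperresolution of
$X$.

Kempf's lemma \cite[Th\'eor\`eme 2.3]{DrNa:89} says that an equivariant
vector bundle descends to $X$ exactly when the stabilizers of closed
orbits act trivially on its fibers. Our second main result, Theorem
\ref{thm.opK}, is the corresponding statement for virtual bundles:
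\[
\op K^0(X)\;\cong\;\big\{\alpha\in K_0^G(Y)\ :\
\alpha|_{Y^H}\in K_0^{N(H)/H}(Y^H)\subset K_0^{N(H)}(Y^H)
\text{ for all }H\big\},
\]
where $H$ again runs over the stabilizers of closed orbits. The theorem
also gives the operators themselves. Every operational class on $X$ acts
by the underived tensor product with a difference of two sheaves of
covariants.

Several consequences are drawn in Section \ref{sec.app}. We compute
$\op K^0$ of an arbitrary toric variety from its fan. We show that
operational classes on any good quotient are Zariski locally constant,
and that $\op K^0$ is torsion free for every GIT quotient of a
representation. The first theorem also bounds the negative homotopy
$K$-groups of $X$ by the length of chains of stabilizers, whatever the
dimension of $X$. The integral statements are special to $K$-theory:
the pullback $A^*_{\op}(X)\to A^*_G(Y)$ need not be injective over
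$\ZZ$; see Example \ref{exa.chow}.

\subsection{Outline of the proof}
The shape of the first formula comes from topology, where
S{\l}omi\'nska \cite{Slo:01} decomposed orbit spaces of compact Lie
groups over chains of subgroups. Our proof is algebraic. When $X$ is
affine, the equivariant bundles on each fixed locus form a category that
is finite over $X$. We use excision and Morita invariance to show that
the contribution of a stratum of $X$ to $\KH$ of such a category is
detected by its semisimple fibers. These fibers only see closed orbits.
Over a closed orbit with stabilizer $H$, a chain that does not end in $H$
cancels against the chain obtained by appending $H$. Only the chain
$(H)$ survives, and it contributes the stratum itself.

For the second formula we first construct the pullback from $\op K^0(X)$
to $K_0^G(Y)$, by descent along blowups in the manner of Kimura
\cite{Kim:92}. The main point is then Lemma \ref{lem.key}: if $\alpha$
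satisfies the condition on fixed loci and $\F$ is a sheaf without
invariants, then the invariants of $\alpha\otimes\F$ vanish in
$K$-theory. This remains true after every base change, and it produces
an inverse to the pullback.

\section{Background on good quotients and fixed loci}

\subsection{Basic terminology}
We work over an algebraically closed field $k$ of characteristic zero.
Schemes are separated and of finite type over $k$, and points are closed
points. Reductive groups need not be connected.

Throughout, $G$ is a reductive group acting on a smooth scheme $Y$, and
$\pi\colon Y\to X$ is a \textbf{good quotient}. This means that $\pi$ is
invariant and affine, and that $\OO_X=(\pi_*\OO_Y)^G$. For any $T\to X$,
the projection from $Y_T=Y\times_XT$ to $T$ is again a good quotient, and
we also call it $\pi$. If $\F$ is an equivariant quasi-coherent sheaf on
$Y_T$, we write $\F^G$ for $(\pi_*\F)^G$. This functor is exact and
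preserves coherence, and $(\F\otimes\pi^*F)^G=\F^G\otimes F$ for every
quasi-coherent sheaf $F$ on $T$.

Each fiber $\pi^{-1}(x)$ contains a unique closed orbit $O_x$. Its
stabilizers are reductive, and their conjugacy class is the \textbf{type}
of $x$. If $H\subset G$ is reductive, the fixed locus $Y^H$ is smooth.

Suppose that a reductive normal subgroup $H$ of a group $N$ acts
trivially on an $N$-scheme. Every $N$-equivariant quasi-coherent sheaf
then splits canonically as $\F^{\mathrm{fix}}\oplus\F^{\mathrm{mov}}$.
The group $H$ acts trivially on the \textbf{fixed part} and has no
invariants in the \textbf{moving part}.

\subsection{The Luna stratification}
We use the following results of Luna; see also \cite[Lemma 1.1]{LuRi:79}.

\begin{thm}\label{thm.luna}\cite{Lun:73,Lun:75}
(a) Let $H\subset G$ be reductive. Its normalizer $N(H)$ and centralizer
$C(H)$ are reductive, and $C(H)H$ has finite index in $N(H)$. If $Z$ is
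an affine $G$-variety, then $Z^H\git N(H)\to Z\git G$ is finite, and a
point of $Z^H$ has closed $N(H)$-orbit if and only if it has closed
$G$-orbit.

(b) If $x\in X$ has type $H$, there are a smooth affine $H$-variety $S$
and an \'etale neighborhood $S\git H\to X$ of $x$ such that
$Y\times_X(S\git H)\cong G\times^HS$. Only finitely many types occur.
\end{thm}

Part (a) applies to $Y$, because it is local on $X$. By (b), if $x$ has
type $H$, then all stabilizers in $\pi^{-1}(x)$ are conjugate to subgroups
of $H$. Note also that no algebraic subgroup of $G$ is conjugate to a
proper subgroup of itself.

\begin{defn}
An \textbf{admissible family} is a set $\mc H$ of reductive subgroups of
$G$ which is a finite union of conjugacy classes and contains the
stabilizers of all closed orbits.
\end{defn}

Given $\mc H$, choose representatives $H^1,\dots,H^m$ of its classes so
that the pairs (dimension, number of components) are lexicographically
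non-increasing. Put
\[
X_i=\bigcup_{j\le i}\pi(Y^{H^j}),\qquad
\emptyset=X_0\subset X_1\subset\dots\subset X_m=X.
\]
These sets are closed by Theorem \ref{thm.luna}(a). A point lies in
$\pi(Y^H)$ exactly when its type contains a conjugate of $H$. Therefore
$X_i\setminus X_{i-1}$ is the set of points of type $H^i$.

\begin{lem}\label{lem.stratum}
Let $H=H^i$ and $N=N(H)$. Over $X\setminus X_{i-1}$, the map
$G\times^NY^H\to Y$ is a closed embedding, and $Y^H\to Y^H\git N$ is an
$N/H$-torsor.
\end{lem}
\begin{proof}
A point of $Y^H$ over $X\setminus X_{i-1}$ lies over a point of type $H$,
so its stabilizer is exactly $H$. Hence $N/H$ acts freely there, and the
second assertion follows from Theorem \ref{thm.luna}(b) for this action.

The source of the first map is empty over $X\setminus X_i$. Near a point
of type $H$ we may make an \'etale base change and assume $Y=G\times^HS$.
Points of $G\times^NY^H$ are pairs $(y,H')$, where $H'$ is a conjugate of
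$H$ fixing $y$. If $y=[g,s]$, this forces $s\in S^H$ and $H'=gHg^{-1}$.
So the closed embedding $G\times^HS^H\to Y$ factors through a surjection
onto $G\times^NY^H$. That surjection is a closed embedding with reduced
target, hence an isomorphism.
\end{proof}

\subsection{Stacks of chains}\label{sec.chains}
A \textbf{chain} of length $n$ is a sequence
$c=(H_0\subsetneq\dots\subsetneq H_n)$ in $\mc H$. We write
$N(c)=\bigcap_jN(H_j)$.

\begin{lem}\label{lem.chains}
There are finitely many conjugacy classes of chains, and each $N(c)$ is
reductive. The map $Y^{H_n}\git N(c)\to X$ is finite. A point of
$Y^{H_n}$ has closed $N(c)$-orbit if and only if it has closed $G$-orbit.
\end{lem}
\begin{proof}
Theorem \ref{thm.luna}(a) for $Z=G/H_n$ shows that $N(H)$ has finitely
many orbits on $(G/H_n)^H$, for every $H\in\mc H$. Hence the members of
$\mc H$ contained in $H_n$ form finitely many $H_n$-conjugacy classes. We
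argue by induction on $n$, for all reductive groups and all finite unions
of classes of reductive subgroups. Replacing $G$ by $H_n$, we get
finitely many classes of chains of length $n$, and we get that
$N(c)\cap H_n$ is reductive. The length of a chain is less than $m$.

We have $C(H_n)\subset N(c)\subset N(H_n)$. Thus the reductive group
$C(H_n)\cdot(N(c)\cap H_n)$ has finite index in $N(c)$, and $N(c)$ is
reductive. Moreover, the image of $N(c)$ in $N(H_n)/H_n$ has finite
index. The last two assertions therefore follow from Theorem
\ref{thm.luna}(a).
\end{proof}

Let $c$ run over representatives of the classes of chains of length $n$,
and put
\[
Y_n=\coprod_cG\times^{N(c)}Y^{H_n},\qquad
\X_n=\coprod_c\big[Y^{H_n}/(N(c)/H_0)\big].
\]
The scheme $Y_n$ is smooth and affine over $X$. Its points are the pairs
$(y,c)$, where $c$ is any chain of length $n$ and $H_n$ fixes $y$. By
Lemma \ref{lem.chains}, the orbit of $(y,c)$ is closed exactly when the
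orbit of $y$ is closed. Omitting $H_j$ defines $G$-maps
$d_j\colon Y_n\to Y_{n-1}$, which make $Y_\bullet$ a semi-simplicial
$G$-scheme over $X$.

Vector bundles on $\X_n$ form the full subcategory $\mc P_n$ of those
$G$-bundles on $Y_n$ for which $H_0$ acts trivially on the fiber at each
$(y,c)$. The first member of $d_j(c)$ contains $H_0$, so $d_j^*$ takes
$\mc P_{n-1}$ into $\mc P_n$. We obtain a semi-cosimplicial category
$\mc P_\bullet$, augmented by the vector bundles on $X$. The same holds
for perfect complexes.

\section{$K$-theory of schemes and quotient stacks}

\subsection{Equivariant $K$-theory}\label{sec.eqK}
If a reductive group $\Gamma$ acts on a scheme $T$, then $K^\Gamma(T)$
denotes the $K$-theory spectrum of equivariant coherent sheaves, and
$K_q^\Gamma(T)$ its homotopy groups. This theory satisfies localization
and homotopy invariance. For smooth $T$ it agrees with the $K$-theory of
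equivariant vector bundles \cite{Tho:87}.

Resolution of singularities and principalization of ideals can be
performed equivariantly \cite[Chapter 3]{Kol:07}. We use three standard
facts.
\begin{enumerate}
\item[(K1)] If $g\colon T'\to T$ is an equivariant proper birational map
of smooth schemes, then $g^*$ is injective on $K_0^\Gamma$. Indeed,
$Rg_*\OO_{T'}=\OO_T$.
\item[(K2)] For any $T$, the group $K_0^\Gamma(T)$ is generated by proper
pushforwards from smooth $\Gamma$-schemes. This follows from
d\'evissage, resolution, and induction on supports.
\item[(K3)] Let $\widetilde T$ be the blowup of a smooth $T$ along a
smooth $\Gamma$-stable center $C$, with exceptional divisor $D$. Then
$K_0^\Gamma(T)\to K_0^\Gamma(\widetilde T)\oplus K_0^\Gamma(C)\to
K_0^\Gamma(D)$ is exact, by the blowup formula \cite{KrRa:18}.
\end{enumerate}

\subsection{Homotopy $K$-theory}\label{sec.KH}
The spectrum $\KH$ of a ring, additive category, scheme or quotient stack
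is the realization of the nonconnective $K$-theory of its products with
the algebraic simplices. For smooth $T$ we have
$\KH([T/\Gamma])\simeq K^\Gamma(T)$ \cite[Theorem A.1]{TaVa:20}.

By \cite{Wei:89}, $\KH$ satisfies Zariski descent on schemes and commutes
with filtered colimits. It extends to associative rings without unit,
where it has the following properties.
\begin{enumerate}
\item[(H1)] For an ideal $J\subset A$, there is a fiber sequence
$\KH(J)\to\KH(A)\to\KH(A/J)$.
\item[(H2)] If $J$ is nilpotent, then $\KH(J)\simeq0$.
\item[(H3)] The diagonal corner embeddings $A\to M_r(A)$ all induce the
same isomorphism on $\KH_*$.
\end{enumerate}

\subsection{Operational $K$-theory}
An element of $\op K^0(X)$ is a collection of endomorphisms of the groups
$K_0(T)$, one for each $T\to X$, commuting with proper pushforward, flat
pullback and Gysin maps \cite{AnPa:15}. For smooth $W$ we have
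$\op K^0(W)=K_0(W)$. For an envelope $X'\to X$, the sequence
\[
0\to\op K^0(X)\to\op K^0(X')\to\op K^0(X'\times_XX')
\]
is exact \cite[Section 5]{AnPa:15}. It follows that
\begin{equation}\label{eq.limit}
\op K^0(X)=\varprojlim_{W\to X,\ W\text{ smooth}}K_0(W).
\end{equation}
To see this, choose smooth envelopes of $X$ and of $X'\times_XX'$, the
first being $X'$. A compatible family $(c_W)$ then determines a unique
class $c$ restricting to $c_{X'}$. Every smooth $W\to X$ has a smooth
modification that maps to $X'$, so $c$ restricts to $c_W$ by (K1).

\section{Homotopy $K$-theory of good quotients}

\begin{thm}\label{thm.KH}
For every admissible family $\mc H$, pullback is an equivalence
\[
\KH(X)\xrightarrow{\ \sim\ }\Tot K(\X_\bullet),
\]
where $\Tot$ is the homotopy limit of the semi-cosimplicial spectrum.
In particular, there is a spectral sequence with finitely many columns
\[
E_1^{n,q}=\bigoplus_{c=(H_0\subsetneq\dots\subsetneq H_n)}
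K_q^{N(c)/H_0}(Y^{H_n})\ \Longrightarrow\ \KH_{q-n}(X),
\]
where the sum is over conjugacy classes of chains.
\end{thm}

Both sides satisfy Zariski descent on $X$, so we may assume that
$X=\Spec R$. Exact sequences in $\mc P_n$ then split, and
$K(\X_n)\simeq\KH(\mc P_n)$. The proof occupies the next three
subsections.

\subsection{An excision criterion}
A \textbf{finite $R$-category} is an essentially small $R$-linear
additive category $\mc A$ whose Hom modules are finitely generated. For a
closed subset $Z\subset X$ with radical ideal $I_Z$, put
$\mc A_Z=\mc A/I_Z\mc A$. For closed subsets $Z'\subset Z$, let
$\KH(\mc A;Z,Z')$ be the fiber of $\KH(\mc A_Z)\to\KH(\mc A_{Z'})$. If
$Z''\subset Z'\subset Z$, there is a fiber sequence
\begin{equation}\label{eq.triple}
\KH(\mc A;Z,Z')\to\KH(\mc A;Z,Z'')\to\KH(\mc A;Z',Z'').
\end{equation}
For a point $x$, let $\ol{\mc A}_x$ be the quotient of $\mc A_x$ by its
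Jacobson radical. We use the same notation for finite $R$-algebras.

An $R$-linear functor $F\colon\mc A\to\mc B$ is a \textbf{residual
equivalence} at $x$ if it induces a fully faithful functor
$\ol{\mc A}_x\to\ol{\mc B}_x$, and every object of $\ol{\mc B}_x$ is a
retract of an object in the image.

\begin{prop}\label{prop.excision}
Suppose that a functor $F\colon\mc A\to\mc B$ of finite $R$-categories is
a residual equivalence at every point of $Z\setminus Z'$. Then
$\KH(\mc A;Z,Z')\to\KH(\mc B;Z,Z')$ is an equivalence.
\end{prop}

We first prove two lemmas about rings. The matrix argument in the second
is a variant of a standard one; compare \cite[Section 2.2]{Cor:11}.

\begin{lem}\label{lem.iso}
Let $\psi\colon A\to B$ be a map of finite $R$-algebras that becomes an
isomorphism after inverting $s\in R$. Then $\KH(sA)\simeq\KH(sB)$.
\end{lem}
\begin{proof}
Choose $n\geq1$ so that $s^n$ kills the cokernel of $\psi$ and the
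$s$-power torsion of $A$. Then $\psi$ is injective on $s^nA$, and
$\psi(s^nA)$ contains $J=s^{2n}B$. The ideal $J'=s^nA\cap\psi^{-1}(J)$
maps isomorphically to $J$. The rings $sA/J'$ and $sB/J$ are nilpotent,
so (H1) and (H2) apply.
\end{proof}

\begin{lem}\label{lem.morita}
Let $B$ be a finite $R$-algebra and $e\in B$ an idempotent. If $BeB$
contains a power of $s\in R$, then the inclusion
$\iota\colon s\,eBe\to sB$ induces an equivalence on $\KH$.
\end{lem}
\begin{proof}
By Lemma \ref{lem.iso}, we may assume that $B$ has no $s$-torsion. Write
$s^n=ab$, where $a$ is a row of $r$ elements of $Be$ and $b$ is a column
of $r$ elements of $eB$. Put $J=s^{n+1}B$. The formula
\[
\begin{pmatrix}x_{11}&x_{12}\\x_{21}&x_{22}\end{pmatrix}\longmapsto
\begin{pmatrix}x_{11}&s^{-n}x_{12}a\\bx_{21}&s^{-n}bx_{22}a\end{pmatrix}
\]
defines a ring homomorphism $M_2(J)\to M_{1+r}(sB)$. On the first corner
it is the inclusion $J\subset sB$, which is a $\KH$-equivalence. On the
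second corner it factors through
\[
\theta\colon J\to M_r(s\,eBe),\qquad\theta(x)=s^{-n}bxa.
\]
By (H3), $\iota_*\theta_*$ is an isomorphism, so $\iota_*$ is surjective.

Now apply the same formula in the ring $eBe$, with $ea$ and $be$ in place
of $a$ and $b$. It shows that $\theta|_{eJe}$ induces the same map as the
inclusion $eJe\subset s\,eBe$, which is a $\KH$-equivalence. Hence
$\KH_*(eJe)\to\KH_*(J)$ is injective. This map is identified with
$\iota_*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.excision}]
Write $\add P$ for the full subcategory of retracts of finite sums of
copies of $P$. Let $Q_0\in\mc B$ and $x\in Z\setminus Z'$. There is
$P_x\in\mc A$ such that $Q_0$ is a retract of $F(P_x)$ in $\ol{\mc B}_x$.
By Nakayama's lemma, it is a retract of $F(P_x)$ over a neighborhood of
$x$. Finitely many such neighborhoods cover $Z\setminus Z'$.

It follows that $F$ is a filtered union of functors $\add P\to\add Q$,
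where $Q=F(P)\oplus Q_0$ and $Q_0$ is a retract of $F(P)$ near each point
of $Z\setminus Z'$. Factoring these functors through $\add F(P)$, we are
reduced to two kinds of maps of finite $R$-algebras:
\begin{enumerate}
\item[(a)] a map $\phi\colon A\to B$ inducing isomorphisms
$\ol A_x\cong\ol B_x$ for all $x\in Z\setminus Z'$;
\item[(b)] an inclusion $eBe\subset B$ such that the support of $B/BeB$
does not meet $Z\setminus Z'$.
\end{enumerate}

We use noetherian induction on $Z$, and may assume $Z'\neq Z$. Replace
$R$ by the reduced ring $R/I_Z$, and the algebras by their reductions
modulo $I_Z$. By \eqref{eq.triple}, it suffices to find a nonzero
$s\in R$ vanishing on $Z'$ for which the assertion holds for the pair
$(Z,V(s))$. By (H1) and (H2) we have $\KH(A;Z,V(s))\simeq\KH(sA)$. In
case (b), any such $s$ works by Lemma \ref{lem.morita}.

In case (a), let $\mathfrak n_A$ and $\mathfrak n_B$ be the largest
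nilpotent ideals of $A$ and $B$. At the generic points of $Z$, the
algebras $A/\mathfrak n_A$ and $B/\mathfrak n_B$ are semisimple, hence
separable. We can therefore choose $s$ so that they become projective
and separable over $R[1/s]$. Their fibers at $x\notin V(s)$ are then
$\ol A_x$ and $\ol B_x$. Since $R$ is reduced, $\mathfrak n_A[1/s]$ is
the set of elements that vanish in every such $\ol A_x$, and likewise for
$B$. Thus
\[
A/(\mathfrak n_A\cap\phi^{-1}(\mathfrak n_B))\to B/\mathfrak n_B
\]
is injective after inverting $s$. It is also surjective after inverting
$s$, by Nakayama's lemma. Lemma \ref{lem.iso}, (H1) and (H2) finish the
proof.
\end{proof}

\subsection{Semisimple fibers and closed orbits}

\begin{lem}\label{lem.fiber}
Let $V$ be an affine $G$-scheme over $X$ such that $V\git G\to X$ is
finite. Let $\mc A$ be a full additive subcategory of the $G$-bundles on
$V$, and let $O$ be the union of the finitely many closed orbits over
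$x\in X$. Then $\mc A$ is a finite $R$-category, and
\[
\Hom_{\ol{\mc A}_x}(E,E')=\Hom_G(E|_O,E'|_O).
\]
\end{lem}
\begin{proof}
The module $\Hom_G(E,E')$ is finite over $\OO(V)^G$, hence over $R$. For
the formula it suffices to treat endomorphisms. By exactness of
invariants, $\End_{\mc A_x}(E)=\End_G(E|_{V_x})$, and this algebra
surjects onto $\End_G(E|_O)$. The latter is a product of algebras
$\End_{G_v}(E_v)$ with $G_v$ reductive, so it is semisimple.

Let $\phi$ be in the kernel. The non-leading coefficients of its
characteristic polynomial are invariant functions on $V_x$ that vanish on
all closed orbits. They are therefore nilpotent, and so is $\phi$ by the
Cayley--Hamilton theorem. Hence the kernel is the radical.
\end{proof}

By Lemma \ref{lem.chains}, this applies to $V=Y_n$ and $\mc A=\mc P_n$.

\subsection{Cancellation of chains}
By \eqref{eq.triple}, it suffices to show for each $i$ that
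\begin{equation}\label{eq.stratum}
\KH(R;X_i,X_{i-1})\to\Tot L^\bullet,\qquad L^n=\KH(\mc P_n;X_i,X_{i-1}),
\end{equation}
is an equivalence. Put $H=H^i$. Let $Y_n'$ be the open and closed part of
$Y_n$ where $H_n$ is conjugate to $H$. Let $Y_n''$ be the part where
$H_n$ is conjugate to a proper subgroup of $H$. The rest of $Y_n$ has no
points over $X_i\setminus X_{i-1}$, so it contributes nothing to $L^n$ by
Proposition \ref{prop.excision}. We thus have $L^n=L'^n\oplus L''^n$,
where the summands come from the categories $\mc P_n'$ and $\mc P_n''$ of
bundles on $Y_n'$ and $Y_n''$.

Fix $x\in X_i\setminus X_{i-1}$. The closed orbits of $Y_n$ over $x$
consist of the pairs $(y,c)$ with $y\in O_x$ and $H_n\subset G_y$. Such a
pair lies in $Y_n'$ exactly when $H_n=G_y$. We draw two conclusions.

First, $d_{n+1}\colon Y_{n+1}'\to Y_n''$ restricts to an isomorphism
between the unions of the closed orbits over $x$. Its inverse appends
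$G_y$ to the chain. Every object of $\mc P_{n+1}'$ is a summand of
$U\otimes\OO$ for some representation $U$ of $G$, and hence of the
$H_0$-fixed part of $U\otimes\OO$. That fixed part is pulled back from
$\mc P_n''$, because $d_{n+1}$ does not change $H_0$. By Lemma
\ref{lem.fiber}, the functor $d_{n+1}^*$ is a residual equivalence at
$x$. Proposition \ref{prop.excision} gives
\begin{equation}\label{eq.pairing}
d_{n+1}^*\colon L''^n\xrightarrow{\ \sim\ }L'^{\,n+1}\qquad(n\geq0).
\end{equation}

Second, $Y_0'$ has a single closed orbit over $x$, formed by the pairs
$(y,G_y)$. Its stabilizer is $H_0$, so objects of $\mc P_0'$ restrict to
trivial $G$-bundles on it. Pullback from $X$ to $\mc P_0'$ is therefore a
residual equivalence at $x$, and
\begin{equation}\label{eq.augment}
\KH(R;X_i,X_{i-1})\xrightarrow{\ \sim\ }L'^0.
\end{equation}

Consider the complex $\pi_qL^\bullet$ with differential
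$\sum_j(-1)^jd_j^*$. All face maps send $Y_{n+1}''$ into $Y_n''$, so
$\pi_qL'^\bullet$ is a subcomplex. The only face map sending $Y_{n+1}'$
into $Y_n''$ is $d_{n+1}$. So the component
$\pi_qL''^n\to\pi_qL'^{\,n+1}$ of the differential is, up to sign, the
isomorphism \eqref{eq.pairing}. Hence the kernel of the projection of
$\pi_qL^\bullet$ onto $\pi_qL'^0$ is a shifted cone of an isomorphism of
complexes, and is acyclic.

The spectral sequence of the finite totalization now shows that
$\Tot L^\bullet\to L'^0$ is an equivalence. Its composite with
\eqref{eq.stratum} is \eqref{eq.augment}. Thus \eqref{eq.stratum} is an
equivalence, and Theorem \ref{thm.KH} is proved. \qed

\begin{cor}\label{cor.negative}
Let $\ell$ be the maximal length of a chain of stabilizers of closed
orbits. Then $\KH_{-j}(X)=0$ for $j>\ell$.
\end{cor}
\begin{proof}
Take $\mc H$ to be the set of these stabilizers. Then $E_1^{n,q}=0$ if
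$n>\ell$ or $q<0$.
\end{proof}

\begin{exa}
Let $X$ be the moduli space of semistable bundles of rank $r$ and fixed
degree on a smooth projective curve. It is a good quotient of a smooth
open subset of a Quot scheme by a general linear group. The stabilizers
of closed orbits are connected, of dimension between $1$ and $r^2$. Hence
$\KH_{-j}(X)=0$ for $j\geq r^2$, in every genus.
\end{exa}

\begin{exa}
Suppose that the stabilizer of every closed orbit is trivial or equal to
$G$. Taking $\mc H=\{1,G\}$, we obtain a long exact sequence
\[
\cdots\to\KH_q(X)\to K_q^G(Y)\to K_q(Y^G)\otimes(R(G)/\ZZ)\to
\KH_{q-1}(X)\to\cdots,
\]
where $R(G)$ is the representation ring.
\end{exa}

\section{Operational $K$-theory of good quotients}

We no longer assume that $X$ is affine.

\begin{defn}
An element $\alpha\in K_0^G(Y)$ is a \textbf{Kempf class} if, for every
stabilizer $H$ of a closed orbit, the $H$-moving part of
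$\alpha|_{Y^H}\in K_0^{N(H)}(Y^H)$ is zero.
\end{defn}

\begin{thm}\label{thm.opK}
There is a natural injective ring homomorphism
$\pi^*\colon\op K^0(X)\to K_0^G(Y)$, and its image is the set of Kempf
classes. If $\pi^*c=[E^+]-[E^-]$ for $G$-bundles $E^\pm$, then for every
$T\to X$ and every coherent sheaf $F$ on $T$,
\begin{equation}\label{eq.operator}
c([F])=[(E^+)^G\otimes_{\OO_X}F]-[(E^-)^G\otimes_{\OO_X}F].
\end{equation}
\end{thm}

The tensor products in \eqref{eq.operator} are not derived, and in
general neither term is additive in $F$. We construct $\pi^*$, prove the
key vanishing lemma, and then construct the inverse.

\subsection{Construction of the pullback}
A \textbf{test pair} $(T,\Gamma)$ consists of a reductive group $\Gamma$
and a smooth $\Gamma$-scheme $T$ with an invariant map to $X$. A morphism
$(T',\Gamma')\to(T,\Gamma)$ is a homomorphism $\Gamma'\to\Gamma$ together
with an equivariant map $T'\to T$ over $X$.

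\begin{prop}\label{prop.extend}
Every $c\in\op K^0(X)$, viewed as a family by \eqref{eq.limit}, extends
uniquely to a family of classes $c_T\in K_0^\Gamma(T)$ that is compatible
with all morphisms of test pairs.
\end{prop}
\begin{proof}
We may always assume that $\Gamma$ permutes the components of $T$
transitively. Call $(T,\Gamma)$ \emph{split} if it maps to a test pair
$(W,1)$.

Let $W$ be a resolution of the closure of the image of $T$ in $X$,
obtained by blowing up an ideal. Principalize the pullback of this ideal
to $T$. We get a sequence of blowups $T^\sharp\to T$, with smooth
$\Gamma$-stable centers of smaller dimension, such that $T^\sharp$ maps
to $W$. So $T^\sharp$ is split, and uniqueness follows from (K1).

For a split pair, define $c_T$ to be the pullback of $c_W$. This does not
depend on the choice. Given maps to $W_1$ and $W_2$, apply the preceding
construction to $T\to W_1\times_XW_2$. The two candidates agree on
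$T^\sharp$, hence on $T$.

Call a pair \emph{good} if it carries a class $c_T$ that pulls back to
$c_{T'}$ along every morphism from a split pair. Split pairs are good,
and the class on a good pair is unique. A pair that maps to a good pair
is good, and the two classes are compatible. It remains to show that all
pairs are good.

By induction on $\dim T$ and on the number of blowups, it suffices to
treat the situation of (K3), with $\widetilde T$ and $C$ good. The
classes $c_{\widetilde T}$ and $c_C$ both pull back to $c_D$. So they
come from a class $c_T\in K_0^\Gamma(T)$. Let
$u\colon(T',\Gamma')\to(T,\Gamma)$ be a morphism from a split pair. If
$u$ factors through $C$, then $u^*c_T=c_{T'}$. Otherwise some smooth
equivariant modification of $T'$ maps to $\widetilde T$. The equality
holds there, and so it holds on $T'$ by (K1).
\end{proof}

We define $\pi^*c$ to be the class attached to $(Y,G)$. By uniqueness,
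$\pi^*$ is a ring homomorphism. For any reductive $H\subset G$, the pair
$(Y^H,N(H))$ maps both to $(Y,G)$ and to $(Y^H,N(H)/H)$. Therefore
$(\pi^*c)|_{Y^H}$ has no moving part, and $\pi^*c$ is a Kempf class.

\subsection{Sheaves without invariants}
Fix a Kempf class $\alpha=[E^+]-[E^-]$. Let a reductive group $\Gamma$
act on a scheme $T$, possibly singular, with an invariant map to $X$. In
this subsection a sheaf on $Y_T$ means a $G\times\Gamma$-equivariant
quasi-coherent sheaf. We call $\F$ \textbf{finite} if $\F^G$ and
$(E^\pm\otimes\F)^G$ are coherent on $T$. Coherent sheaves are finite,
and so are subquotients of finite sheaves. For finite $\F$, put
\[
\langle\alpha,\F\rangle=[(E^+\otimes\F)^G]-[(E^-\otimes\F)^G]
\in K_0^\Gamma(T).
\]
This is additive on exact sequences.

\begin{lem}\label{lem.key}
If $\F$ is finite and $\F^G=0$, then $\langle\alpha,\F\rangle=0$.
\end{lem}
\begin{proof}
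Let $\mc H$ be the family of stabilizers of closed orbits. We use
induction on the least $i$ such that both sheaves $(E^\pm\otimes\F)^G$
are supported over $X_i$. The case $i=0$ is trivial. Note that all
subquotients of $\F$ have zero invariants.

Replace $\F$ by the image of the natural map
\[
\bigoplus_\pm(E^\pm)^\vee\otimes\pi^*(E^\pm\otimes\F)^G\to\F.
\]
This does not change $(E^\pm\otimes\F)^G$. So we may assume that $\F$ is
coherent and supported over $X_i$. Put $H=H^i$ and $N=N(H)$, and let
$T^\circ\subset T$ be the preimage of $X\setminus X_{i-1}$. Consider the
affine morphism
\[
f\colon V=(G\times^NY^H)\times_XT\to Y_T,
\]
and let $\mc J$ be the kernel of $\OO_{Y_T}\to f_*\OO_V$. By Lemma
\ref{lem.stratum}, over $T^\circ$ the map $f$ is a closed embedding with
ideal $\mc J$.

We claim that $(E^\pm\otimes\mc J^n\F)^G$ vanishes on $T^\circ$ for large
$n$. As in Luna's work, we use Hilbert's finiteness theorem for the Rees
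algebra. Over an affine open subset of $T^\circ$, the graded algebra
$\bigoplus_n(\mc J^n)^G$ is finitely generated, and
$\bigoplus_n(E^\pm\otimes\mc J^n\F)^G$ is a finite module over it. An
element of positive degree is a function on $T$ that vanishes on the
image of $V$. This image contains every point of $T^\circ$ over $X_i$, so
a power of the function kills $\F$. Hence the generators of positive
degree act nilpotently, and the claim follows.

By induction, $\langle\alpha,\mc J^n\F\rangle=0$ for large $n$. Passing
to the quotients $\mc J^n\F/\mc J^{n+1}\F$, we may assume that
$\mc J\F=0$. Then $\F\to f_*f^*\F$ is an isomorphism over $T^\circ$.

We identify $f^*\F$ with an $N\times\Gamma$-equivariant coherent sheaf
$\mc G$ on $Y^H\times_XT$, and split it with respect to $H$ as
$\mc G^{\mathrm{fix}}\oplus\mc G^{\mathrm{mov}}$. For any $G$-bundle $E$
on $Y$ we have
\begin{equation}\label{eq.induce}
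(E\otimes f_*\mc G)^G=(E|_{Y^H}\otimes\mc G)^N
\end{equation}
as sheaves on $T$, and likewise for the two summands. These sheaves are
coherent, since $Y^H\git N\to X$ is finite. On $T^\circ$ we have
$(\mc G^{\mathrm{fix}})^N=\F^G=0$. By Lemma \ref{lem.stratum},
$Y^H\times_XT^\circ$ is an $N/H$-torsor over a scheme that is finite over
$T^\circ$. By descent along this torsor, $\mc G^{\mathrm{fix}}$ vanishes
over $T^\circ$.

Thus $\F\to f_*\mc G^{\mathrm{mov}}$ is a map of finite sheaves without
invariants, and it is an isomorphism over $T^\circ$. The induction
hypothesis applies to its kernel and cokernel, so
\[
\langle\alpha,\F\rangle=\langle\alpha,f_*\mc G^{\mathrm{mov}}\rangle.
\]
By \eqref{eq.induce}, the right side is the value at $\alpha|_{Y^H}$ of
the homomorphism
\[
K_0^N(Y^H)\to K_0^\Gamma(T),\qquad
[E]\mapsto[(E\otimes\mc G^{\mathrm{mov}})^N].
\]
This homomorphism kills every bundle on which $H$ acts trivially. As
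$\alpha$ is a Kempf class, $\alpha|_{Y^H}$ is a difference of two such
bundles.
\end{proof}

For any finite $\F$, the kernel and cokernel of $\pi^*(\F^G)\to\F$ are
finite and have no invariants. Lemma \ref{lem.key} therefore gives
\begin{equation}\label{eq.counit}
\langle\alpha,\F\rangle=\langle\alpha,\pi^*(\F^G)\rangle.
\end{equation}

\subsection{Completion of the proof}
For a Kempf class $\alpha$ and a test pair $(T,\Gamma)$, put
\[
\widehat\alpha_T=\langle\alpha,\OO_{Y_T}\rangle\in K_0^\Gamma(T).
\]

\emph{The classes $\widehat\alpha_T$ are compatible.}
This is clear for a change of group. Let $u\colon T'\to T$ be
$\Gamma$-equivariant, and put
$\mc T_j=\Tor_j^{\OO_T}(\OO_{Y_T},\OO_{T'})$. These are equivariant
coherent sheaves on $Y_{T'}$, almost all zero because $T$ is smooth.
Taking invariants is exact and commutes with tensor products over
$\OO_T$. So for every $G$-bundle $E$ on $Y$,
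\[
(E\otimes\mc T_j)^G=\Tor_j^{\OO_T}\big((E\otimes\OO_{Y_T})^G,\OO_{T'}\big).
\]
For $E=\OO_Y$, this shows that $\mc T_j^G=0$ when $j>0$. For $E=E^\pm$,
together with Lemma \ref{lem.key}, it gives
\[
u^*\widehat\alpha_T=\sum_j(-1)^j\langle\alpha,\mc T_j\rangle
=\langle\alpha,\mc T_0\rangle=\widehat\alpha_{T'}.
\]
By \eqref{eq.limit} we obtain $\widehat\alpha\in\op K^0(X)$. By the
uniqueness in Proposition \ref{prop.extend},
$\pi^*\widehat\alpha=\widehat\alpha_Y$.

\emph{Every Kempf class is in the image.}
Take $(T,\Gamma)=(Y,G)$ and consider the affine morphism
\[
a\colon G\times Y\to Y\times_XY,\qquad a(g,y)=(gy,y).
\]
It is equivariant if $(g_1,g_2)\in G\times\Gamma$ sends $(g,y)$ to
$(g_1gg_2^{-1},g_2y)$. For $\F=a_*\OO_{G\times Y}$ we have
$(E\otimes\F)^G=E$ for every $G$-bundle $E$. Hence $\F$ is finite,
$\F^G=\OO_Y$, and $\langle\alpha,\F\rangle=\alpha$. Now
\eqref{eq.counit} says that
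$\alpha=\widehat\alpha_Y=\pi^*\widehat\alpha$.

\emph{The map $\pi^*$ is injective.}
Suppose that $\pi^*c=0$, and let $W\to X$ be a map from a smooth scheme.
If a smooth $G$-scheme $Z$ maps equivariantly to $Y_W$, then the test
pair $(Z,G)$ maps both to $(Y,G)$ and to $(W,1)$. So $c_W$ pulls back to
zero on $Z$. By (K2) and the projection formula, $c_W$ acts as zero on
$K_0^G(Y_W)$. Taking invariants in $c_W\cdot[\OO_{Y_W}]=0$ gives $c_W=0$.
Thus $c=0$ by \eqref{eq.limit}.

\emph{Formula \eqref{eq.operator} holds.}
Let $\alpha=\pi^*c$, so that $c=\widehat\alpha$. The right side of
\eqref{eq.operator} is $\langle\alpha,\pi^*F\rangle$. If
$0\to F'\to F\to F''\to0$ is exact, then the kernel of
$\pi^*F\to\pi^*F''$ has invariants $F'$. By \eqref{eq.counit}, the
expression is therefore additive in $F$.

Let $g\colon W\to T$ be proper, with base change $g'\colon Y_W\to Y_T$.
Since $\pi$ is affine and invariants are a natural direct summand,
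\[
(E\otimes R^jg'_*\pi^*F)^G=R^jg_*\big((E\otimes\pi^*F)^G\big)
\]
for $F$ coherent on $W$ and $E=\OO_Y,E^+,E^-$. By \eqref{eq.counit}
again, the expression commutes with proper pushforward. It equals
$c([F])$ when $F$ is a vector bundle on a smooth scheme, and hence always,
by (K2). This proves Theorem \ref{thm.opK}. \qed

\medskip
The two main theorems fit together as follows.

\begin{cor}\label{cor.edge}
Suppose that $\mc H$ contains the trivial group. In the spectral sequence
of Theorem \ref{thm.KH} we have $E_2^{0,0}=\op K^0(X)$, and the edge map
is the natural map $\KH_0(X)\to\op K^0(X)$. Thus an operational class
lifts to $\KH_0(X)$ if and only if it is killed by all the higher
differentials.
\end{cor}
\begin{proof}
An element of $E_1^{0,0}$ is a tuple of classes
$\alpha_H\in K_0^{N(H)/H}(Y^H)$. The cocycle condition for the chain
$(1\subsetneq H)$ says that $\alpha_1|_{Y^H}=\alpha_H$. So a cocycle is
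determined by $\alpha_1$, and $\alpha_1$ is a Kempf class. Conversely,
Proposition \ref{prop.extend} attaches a cocycle to every operational
class. A class in $\KH_0(X)$ pulls back to a compatible family on all
test pairs, which identifies the edge map.
\end{proof}

\section{Toric varieties and other applications}\label{sec.app}

\subsection{Local triviality and torsion}

\begin{cor}
Every $c\in\op K^0(X)$ is equal to an integer in a Zariski neighborhood
of any given point $x$.
\end{cor}
\begin{proof}
After subtracting an integer, we may assume that
$\pi^*c=[E^+]-[E^-]$ has rank zero at a point $y\in O_x$. The virtual
representation $[E_y^+]-[E_y^-]$ of $G_y$ has no moving part, so it is
zero. Hence $E^+|_{O_x}\cong E^-|_{O_x}$. Over an affine neighborhood of
$x$, this isomorphism lifts to a $G$-map $E^+\to E^-$. The locus where
the lift is not invertible is closed, $G$-stable and disjoint from $O_x$.
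Its image is closed and does not contain $x$. Apply Theorem
\ref{thm.opK} over the complement of that image.
\end{proof}

Edidin and Richey showed that $\op K^0$ is torsion free for semi-proper
toric varieties. Here is a nonabelian counterpart.

\begin{cor}
Let $V$ be a representation of $G$, and let $X$ be a GIT quotient of $V$
or of $\PP(V)$. Then $\op K^0(X)$ is torsion free.
\end{cor}
\begin{proof}
Let $Z$ be $V$ or $\PP(V)$, and let $Y=Z^{ss}$. By \cite{HL:15}, the
restriction $D^b([Z/G])\to D^b([Y/G])$ has a section. So $K_0^G(Y)$
embeds in $K_0^G(Z)$, which is a free $R(G)$-module. Now use the
injectivity of $\pi^*$.
\end{proof}

\subsection{Operational $K$-theory of toric varieties}
Let $X=X(\Delta)$ be a toric variety whose rays span the ambient vector
space. We do not assume that $X$ is complete or simplicial. For a ray
$\rho$, let $t_\rho$ be the basis element of the group ring $\ZZ[\Cl X]$
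given by the divisor $D_\rho$. For a cone $\sigma$, define the ideal
\[
I_\sigma=\Big(\prod_{\rho\in C}(1-t_\rho)\ :\
C\subset\Delta(1)\setminus\sigma(1),\text{ no cone contains both }
\sigma\text{ and }C\Big).
\]
Let $U_\sigma$ be the affine open set of $\sigma$. Restriction
$\Cl X\to\Cl U_\sigma$ grades the ring $\ZZ[\Cl X]$. The generators of
$I_\sigma$ have degree zero, so $\ZZ[\Cl X]/I_\sigma$ is graded by
$\Cl U_\sigma$ as well.

\begin{thm}\label{thm.toric}
The ring $\op K^0(X(\Delta))$ is the subring of $\ZZ[\Cl X]/I_{\{0\}}$
consisting of the elements whose image in $\ZZ[\Cl X]/I_\sigma$ is
homogeneous of degree zero for every $\sigma\in\Delta$.
\end{thm}
\begin{proof}
We use the Cox construction \cite[Chapter 5]{CLS:11}. Here
$G=\Hom(\Cl X,\GG_m)$, and $Y\subset\A^{\Delta(1)}$ is the set of points
whose vanishing coordinates correspond to rays in a common cone. Let
$Y_\sigma\subset Y$ be defined by $x_\rho=0$ for $\rho\in\sigma(1)$. It
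is the complement of a union of coordinate subspaces in an affine space.
The localization sequence gives $K_0^G(Y_\sigma)=\ZZ[\Cl X]/I_\sigma$.

The closed orbits over the torus orbit of $\sigma$ are those on which
exactly the coordinates in $\sigma(1)$ vanish. Their stabilizer
$H_\sigma$ has character group
\[
\Cl X/\langle D_\rho:\rho\notin\sigma(1)\rangle=\Cl U_\sigma.
\]
So the condition in the theorem says that $\alpha|_{Y_\sigma}$ has no
$H_\sigma$-moving part. Kempf classes satisfy it, because
$Y_\sigma\subset Y^{H_\sigma}$.

For the converse, note that $Y^{H_\sigma}$ is defined by $x_\rho=0$ for
those $\rho$ with $D_\rho\neq0$ in $\Cl U_\sigma$. For each other ray of
$\sigma$, there is a linear function that is positive on it and vanishes
on the remaining rays of $\sigma$. The sum of these functions cuts out a
face $\tau$ with $Y_\tau=Y^{H_\sigma}$ and $H_\tau=H_\sigma$. The
condition for $\tau$ is then the Kempf condition for $H_\sigma$. Theorem
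\ref{thm.opK} completes the proof.
\end{proof}

A general toric variety is the product of such an $X$ with a torus.
Multiplying $Y$ by a torus with trivial action does not change any of the
Grothendieck groups above, so the answer is the same.

\begin{exa}
If $X=U_\sigma$ is affine, then $I_{\{0\}}=I_\sigma=0$, and the degree
zero part of $\ZZ[\Cl U_\sigma]$ is $\ZZ$. This recovers the equality
$\op K^0(U_\sigma)=\ZZ$ of \cite{EdRi:19}.
\end{exa}

\begin{exa}\label{exa.112}
For $X=\PP(1,1,2)$, only the singular cone imposes a condition, and
\[
\op K^0(X)=\big\{f\in\ZZ[t^{\pm1}]/((1-t)^2(1-t^2))\ :\ f(1)=f(-1)\big\}.
\]
A basis is $1$, $t^2$, $t-t^3$. The last class acts by
$[F]\mapsto[\OO(1)\otimes F]-[\OO(3)\otimes F]$, although neither
$\OO(1)$ nor $\OO(3)$ is a perfect complex.
\end{exa}

\begin{exa}\label{exa.chow}
By \eqref{eq.limit} and its analogue for Chow cohomology, the Chern
character identifies $\op K^0(X)_\QQ$ with $A^*_{\op}(X)_\QQ$. Over
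$\ZZ$, however, Theorem \ref{thm.opK} does not carry over to Chow
cohomology.

Let $B$ be an elliptic curve and let $\tau\in A^1(B)$ have order two.
Consider $X=B\times\PP(1,1,2)$, the quotient of
$Y=B\times(\A^3\setminus0)$ by $G=\GG_m$. Put $c=\tau\cdot c_1(\OO(2))$.
The bundle $\OO(2)$ has degree one on a ruling $L\cong\PP^1$, so $c$ is
nonzero on $B\times L$. But $c_1(\OO(2))$ is divisible by two in
$A^1_G(Y)$. Hence $c$ is a nonzero element of the kernel of
$A^2_{\op}(X)\to A^2_G(Y)$.
\end{exa}

\end{document}
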